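\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thrm]{Example}
\newtheorem{conv}[thrm]{Convention}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{\mathcal{E}nd}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\PP}{\mathbb P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}

\begin{document}

\title[Semistable sheaves with vanishing discriminant]{Positivity of
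semistable sheaves with vanishing discriminant: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A strongly slope semistable reflexive sheaf that attains equality in
Bogomolov's inequality is known to be locally free, with nef endomorphism
bundle. We deduce this from the inequality itself, in every characteristic,
by one elementary modification and a tensor power argument. We also recover
the characterizations of numerically flat bundles on proper schemes due to
Fulger and Langer.
\end{abstract}

\maketitle

\section{Introduction}

Consider a vector bundle $\cE$ of rank $r$ on a smooth projective variety $X$
over an algebraically closed field $k$, and fix an ample divisor $H$. One calls
$\cE$ \emph{strongly $\mu_H$-semistable} if it is slope semistable and remains
so after any number of Frobenius pullbacks. In characteristic zero the second
requirement is void.

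When $X$ is a curve, the degree of a strongly semistable bundle decides whether
it is nef or ample (Hartshorne \cite{Har71}, Barton \cite{Bar71}, Miyaoka
\cite{Miy87}). When $n=\dim X\geq2$, semistability can be lost on special
curves, and the determinant no longer controls positivity. The obstruction is
the discriminant $\Delta(\cE)=2rc_2(\cE)-(r-1)c_1^2(\cE)$. For strongly
semistable sheaves Bogomolov's inequality gives
$\Delta(\cE)\cdot H^{n-2}\geq0$, and the following theorem describes the case
of equality. A sheaf is \emph{universally semistable} if its pullback by every
morphism from a smooth projective curve is semistable, and in particular
torsion free. Conditions involving $H^{n-2}$ are void for $n=1$.

\begin{thrm}\label{thm:A}
Let $\cE$ be a reflexive sheaf on a smooth projective variety $X$ of dimension
$n$, with ample divisor $H$. Then these conditions are equivalent:
\begin{enumerate}
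\item $\cE$ is strongly $\mu_H$-semistable and $\Delta(\cE)\cdot H^{n-2}=0$.
\item $\cE$ is a vector bundle and $\End\cE$ is nef.
\item $\cE$ is universally semistable.
\end{enumerate}
When they hold, $\Delta(\cE)$ is numerically trivial, and every pullback of
$\cE$ to a smooth projective variety is strongly semistable for all ample
polarizations. Moreover $\cE$ is nef (resp.~ample) exactly when $\det\cE$ is.
\end{thrm}

For numerically trivial determinant one obtains a description of the
\emph{numerically flat} bundles, those for which $\cE$ and $\cE^\vee$ are both
nef.

\begin{thrm}\label{thm:B}
With $X$ and $H$ as above, let $\cE$ be torsion free of rank $r$. Then these
conditions are equivalent:
\begin{enumerate}
\item $\cE$ is reflexive and strongly $\mu_H$-semistable, with
$c_1(\cE)\cdot H^{n-1}=\ch_2(\cE)\cdot H^{n-2}=0$.
\item $\cE$ is a numerically flat vector bundle.
\item $\cE$ is universally semistable, with $c_j(\cE)\equiv0$ for all $j\geq1$.
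\item $\cE$ is strongly $\mu_H$-semistable, with $c_j(\cE)\equiv0$ for all
$j\geq1$.
\item $\cE$ is strongly $\mu_H$-semistable, $c_1(\cE)\equiv0$, and
$\chi(\cE(mH))=r\chi(\cO_X(mH))$ for all $m$.
\end{enumerate}
\end{thrm}

Both results extend to proper schemes. Following \cite{FL22}, a vector bundle
$\cE$ on a proper scheme is \emph{strongly semistable} if every irreducible
component is the image of a generically finite morphism $f$ from a smooth
projective variety on which $f^*\cE$ is strongly semistable for some ample
polarization.

\begin{thrm}\label{thm:C}
Let $\cE$ be a vector bundle of rank $r$ on a proper $k$-scheme $X$.
\begin{enumerate}[(i)]
\item $\cE$ is universally semistable if and only if $\End\cE$ is nef, if and
only if $\cE$ is strongly semistable with $\Delta(\cE)\equiv0$.
\item These conditions are equivalent:
\begin{enumerate}[(1)]
\item $\cE$ is numerically flat.
\item $\cE$ is universally semistable, with $c_1(\cE)\equiv0$.
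\item $\cE$ is strongly semistable, with $c_j(\cE)\equiv0$ for all $j\geq1$.
\item $\cE$ is strongly semistable, with $\chi(\cE\otimes\cF)=r\chi(\cF)$ for
all coherent $\cF$.
\item $\cE$ is strongly semistable, with $c_1(\cE)\equiv0$ and
$c_2(\cE)\equiv0$.
\end{enumerate}
\end{enumerate}
\end{thrm}

These statements are known. Over $\mathbb C$, Theorem \ref{thm:B} goes back to
Simpson \cite{Sim92} and Demailly--Peternell--Schneider \cite{DPS94}, and
Theorem \ref{thm:A} to Nakayama \cite{Nak99}; see also \cite{BHR06}. Those
proofs rest on Hermite--Einstein metrics. Langer treated positive
characteristic in \cite{Lan11}, and characteristic zero by reduction modulo $p$
in \cite{Lan19}. Fulger and Langer \cite{FL22} found an algebraic proof valid in
all characteristics, and they proved Theorem \ref{thm:C}. Theirs is the
simplest earlier proof known to us.

\subsection{The main argument}
Our contribution is a shorter proof. The substance of all three theorems is the
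implication $(1)\Rightarrow(3)$ of Theorem \ref{thm:A}. Assume $(1)$, let
$D\subset X$ be any smooth prime divisor, and let $\cQ\neq0$ be a torsion free
quotient of the restriction $\cE_D$. Bogomolov's inequality for the kernel of
$\cE\to\cQ$ gives
\begin{equation}\label{eq:key}
\mu_H(\cE_D)-\mu_H(\cQ)\leq\frac{\delta(D)}2,\qquad\text{where}\quad
\delta(D)=\frac{(D\cdot H^{n-1})^2}{H^n}-D^2\cdot H^{n-2}.\tag{$*$}
\end{equation}
We use two properties of the right hand side.
\begin{itemize}
\item It vanishes for $D\in|mH|$. Hence $(1)$ passes to \emph{every} smooth
hypersurface section, in particular to one through a prescribed point or curve.
This yields local freeness and reduces the rest to smooth curves on surfaces.
\item It does not depend on $\cE$, not even on the rank. On a surface,
replacing $\cE$ and $\cQ$ by their $t$-th tensor powers multiplies the left
hand side by $t$. So the left hand side is at most zero, and $\cE_D$ is
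semistable.
\end{itemize}

\subsection{Comparison with earlier work}
The proof in \cite{FL22} begins with strongly stable sheaves with $c_1\equiv0$.
On surfaces it estimates all cohomology groups of the twisted symmetric powers,
using the Ramanan--Ramanathan theorem. In higher dimension it runs an induction
on four equivalent conditions, using Hilbert polynomials and the effective
restriction theorem \cite[Theorem 5.2]{Lan04}. It then reaches semistable
sheaves through Jordan--H\"older filtrations and an extension argument, and
arbitrary $c_1$ through Bloch--Gieseker covers.

These steps are not needed here. Stable sheaves never appear, $c_1$ is arbitrary
from the start, and the tensor product theorem is quoted only on curves. Like
\cite{FL22}, we take Bogomolov's inequality as known. What we quote from
\cite{Lan04}, namely Theorem \ref{thm:Bog} below, is already an ingredient of
the restriction theorem used in \cite{FL22}.

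Several ideas are borrowed. Studying restrictions through elementary
modifications is Bogomolov's method (see \cite[Section 7.3]{HL10}), and the
computation behind \eqref{eq:key} is the one in the proofs of
\cite[Theorem 5.2]{Lan04} and \cite[Lemma 3.8]{Lan22a}. See also
\cite[Section 3.3]{Lan22b}, which treats reflexive sheaves that need not be
stable and remarks that other nef divisors can be allowed. We therefore claim no
novelty for Corollary \ref{cor:restriction}. From \cite{FL22} we take the use of
a hypersurface through a given point, and the passage from a map $C\to X$ to a
surface containing its graph. The local cohomology step in Proposition
\ref{prop:free} is a standard argument from Grothendieck's local Lefschetz
theory \cite[Expos\'e XI]{SGA2}. Amplification by tensor powers is a classical
device. What appears to be new is its application to \eqref{eq:key} for a
divisor with no positivity, and the resulting route to Theorem \ref{thm:A}.

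\section{Preliminaries}

Varieties and curves are integral. We write $F$ for the absolute Frobenius
morphism in characteristic $p>0$, and for the identity in characteristic zero.
It becomes a $k$-morphism after twisting the $k$-structure of its source.

\subsection{Positive bundles and numerical triviality}
Let $\cE$ be a vector bundle of rank $r$ on a proper scheme $X$, and let
$\pi:\PP(\cE)\to X$ be the bundle of its rank one quotients. Put
\[
\xi_\cE=c_1(\cO_{\PP(\cE)}(1)),\qquad
\lambda_\cE=\xi_\cE-\tfrac1r\pi^*c_1(\cE).
\]
The bundle $\cE$ is \emph{nef} or \emph{ample} when $\xi_\cE$ is, and then so is
$\det\cE$. Nefness of $\lambda_\cE$ is by definition nefness of the twist
$\cE\langle-\frac1r\det\cE\rangle$. Nefness passes to quotients and pullbacks,
and it can be checked after a proper surjective pullback.

A polynomial $P$ of degree $j$ in Chern classes is \emph{numerically trivial},
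written $P\equiv0$, if it has degree zero on all $j$-dimensional subvarieties.
This property survives proper pullback and multiplication by other Chern
classes.

\subsection{Semistability on curves}
We use the following classical facts, valid in every characteristic. See
\cite{Bar71}, \cite[Sections 3 and 5]{Miy87} and \cite[Section 7]{Mor98}.

\begin{thrm}\label{thm:curves}
On a smooth projective curve:
\begin{enumerate}
\item A vector bundle $\cE$ is strongly semistable if and only if
$\lambda_\cE$ is nef.
\item Tensor products of strongly semistable bundles are strongly semistable.
\end{enumerate}
\end{thrm}

\begin{conv}
In the remainder of this section $X$ is a smooth projective variety of dimension
$n\geq2$, and $H$ is ample. The slope of a torsion free sheaf is
$\mu_H(\cG)=c_1(\cG)\cdot H^{n-1}/\rk\cG$. On a subvariety, $\mu_H$ denotes the
slope for the restriction of $H$.
\end{conv}

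\subsection{Divisors}\label{ss:divisors}
Let $D\subset X$ be a smooth divisor. If $\cG$ is torsion free, then
$\mathcal Tor_1(\cG,\cO_D)=0$. Consequently $c_i(\cG_D)=c_i(\cG)|_D$, and a
saturated subsheaf of $\cG$ restricts to a subsheaf of $\cG_D$. If $\cG$ is
reflexive, then $\cG_D$ is torsion free.

Suppose that $n\geq3$ and that $Z\subset X$ is a point or a smooth curve.
Bertini's theorem \cite{KA79} provides a smooth $D\in|mH|$ containing $Z$ for
$m\gg0$. (Along $Z$, the differential of a general equation is a general section
of $N_{Z/X}^\vee(mH)$. This bundle is globally generated of rank greater than
$\dim Z$, so the section has no zeros.)

The Hodge index theorem says that every $\mathbb Q$-divisor $\eta$ satisfies
\[
H^n\,(\eta^2\cdot H^{n-2})\leq(\eta\cdot H^{n-1})^2 .
\]
In particular $\delta(D)\geq0$ in \eqref{eq:key}. If
$\eta\cdot H^{n-1}=\eta^2\cdot H^{n-2}=0$, then $\eta\equiv0$
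\cite[Example 19.3.3]{Ful98}.

\subsection{The discriminant and Bogomolov's inequality}
In rank $r$ we have $\Delta=c_1^2-2r\ch_2$. The class $\Delta/r^2$ is additive
on tensor products of vector bundles. Since $F$ is flat, $F^*$ preserves
inclusions, torsion freeness and reflexivity. In characteristic $p$ it
multiplies slopes by $p$ and discriminants by $p^2$.

\begin{thrm}[{Bogomolov; Langer \cite[Theorems 3.2 and 2.7]{Lan04}}]
\label{thm:Bog}
Let $\cG$ be torsion free on $X$.
\begin{enumerate}
\item If $\cG$ is strongly $\mu_H$-semistable, then
$\Delta(\cG)\cdot H^{n-2}\geq0$.
\item For some $s\geq0$, the Harder--Narasimhan factors of $(F^s)^*\cG$ are
strongly $\mu_H$-semistable.
\end{enumerate}
\end{thrm}

Part (2) is empty in characteristic zero. We need the following form of the
inequality. It is a case of \cite[Theorem 5.1]{Lan04}, and we recall the proof.

\begin{lem}\label{lem:Bog}
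Let $\cG'\subseteq\cG\subseteq\cG''$ be torsion free sheaves of rank $r$, with
slopes $a\leq\mu\leq b$. If $\cG'$ and $\cG''$ are strongly $\mu_H$-semistable,
then
\[
H^n\,(\Delta(\cG)\cdot H^{n-2})\geq-r^2(b-\mu)(\mu-a).
\]
\end{lem}

\begin{proof}
Both sides scale alike under $F^*$, so we may assume that the
Harder--Narasimhan factors $\cG_i$ of $\cG$ are strongly semistable. Let $r_i$
and $\mu_i$ be their ranks and slopes. The first factor embeds in $\cG''$ and
the last receives a nonzero map from $\cG'$, so $a\leq\mu_i\leq b$. Additivity
of $\ch$ gives
\[
\frac{\Delta(\cG)}r=\sum_i\frac{\Delta(\cG_i)}{r_i}
-\sum_ir_i\Bigl(\frac{c_1(\cG_i)}{r_i}-\frac{c_1(\cG)}r\Bigr)^2 .
\]
Theorem \ref{thm:Bog}(1) and the Hodge index theorem now yield
$H^n(\Delta(\cG)\cdot H^{n-2})\geq-r\sum r_i(\mu_i-\mu)^2$. Finally,
\[
r(b-\mu)(\mu-a)-\sum_i r_i(\mu_i-\mu)^2=\sum_ir_i(b-\mu_i)(\mu_i-a)\geq0.
\qedhere
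\]
\end{proof}

\section{Universally semistable bundles on proper schemes}

This section contains the easy implications. Here $\cE$ is a vector bundle of
rank $r$ on a proper $k$-scheme $X$.

\subsection{Characterizations of universal semistability}
The next lemma is standard.

\begin{lem}\label{lem:universal}
These conditions are equivalent:
\begin{enumerate}
\item $\cE$ is universally semistable.
\item $\lambda_\cE$ is nef.
\item $\End\cE$ is nef.
\item Every pullback of $\cE$ to a smooth projective variety is strongly
semistable for all ample polarizations.
\end{enumerate}
When they hold, $\cE$ is nef (resp.~ample) if and only if $\det\cE$ is.
Furthermore, $\cE$ is numerically flat if and only if it is universally
semistable with $c_1(\cE)\equiv0$.
\end{lem}

\begin{proof}
A map from a curve can be precomposed with Frobenius, so (1) says that all
pullbacks to smooth projective curves are strongly semistable. Nefness is tested
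on curves. Hence Theorem \ref{thm:curves} gives $(1)\Leftrightarrow(2)$ and
$(1)\Rightarrow(3)$. Clearly $(4)\Rightarrow(1)$.

Condition (3) is preserved by pullbacks, including $F^*$. For
$(3)\Rightarrow(4)$ it is thus enough to show that $\cE$ is $\mu_H$-semistable
when $X$ is a smooth projective variety and $H$ is ample. Let
$0\neq\cS\subsetneq\cE$ be saturated, with quotient $\cQ$. Then $\cQ$ is locally
free along a general complete intersection curve $\Gamma$ of members of $|mH|$,
$m\gg0$. The bundle $\cS_\Gamma^\vee\otimes\cQ_\Gamma$ is a quotient of
$\End\cE_\Gamma$, so it has nonnegative degree. This means that
$\mu_H(\cS)\leq\mu_H(\cQ)$.

Assume (2). If $\det\cE$ is nef, then so is
$\xi_\cE=\lambda_\cE+\frac1r\pi^*c_1(\cE)$. If $\det\cE$ is ample, then
$\lambda_\cE+t\pi^*c_1(\cE)$ is ample for $t\gg0$. The class $\xi_\cE$ lies in
the open segment joining it to $\lambda_\cE$, so it is ample too.

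A numerically flat bundle has $c_1\equiv0$, so $\lambda_\cE\equiv\xi_\cE$ is
nef. Conversely, if (1) holds and $c_1(\cE)\equiv0$, the previous paragraph
shows that $\cE$ and $\cE^\vee$ are nef.
\end{proof}

\subsection{Chern classes of numerically flat bundles}
The following is \cite[Proposition 3.3]{FL22}. We keep the reduction to Segre
classes used there, and replace the count of sections by an inequality of Hodge
type.

\begin{prop}\label{prop:chern}
If $\cE$ is numerically flat, then $c_j(\cE)\equiv0$ for all $j\geq1$. If $\cE$
is universally semistable, then $\Delta(\cE)\equiv0$.
\end{prop}

\begin{proof}
We use induction on $j$, the case $j=1$ being clear. By Chow's lemma it suffices
to show that $\int_Xc_j(\cE)=0$ when $X$ is a projective variety of dimension
$j$. Let $A$ be the pullback to $\PP(\cE)$ of an ample divisor, and let
$\xi=\xi_\cE$. Both classes are nef. The Khovanskii--Teissier inequality, which
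holds in all characteristics \cite[Section 1.6.A]{Laz04}, gives
\[
(\xi^{r-1+j})\,(\xi^{r-1}\cdot A^j)^{j-1}\leq(\xi^r\cdot A^{j-1})^j .
\]
The right hand side is zero because $\pi_*\xi^r=c_1(\cE)\equiv0$. Since
$\xi^{r-1}\cdot A^j>0$ and $\xi^{r-1+j}\geq0$, we get $\xi^{r-1+j}=0$. The Segre
class $\pi_*\xi^{r-1+j}$ equals $\pm c_j(\cE)$ plus a polynomial in the lower
Chern classes, and this completes the induction.

If $\cE$ is universally semistable, then $\End\cE$ is nef and self-dual, hence
numerically flat. Thus $\Delta(\cE)=c_2(\End\cE)\equiv0$.
\end{proof}

\section{Proofs of Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}}

Until Section \ref{ss:proper}, $X$ is a smooth projective variety of dimension
$n$ and $H$ is ample. We call a torsion free sheaf $\cE$ \emph{extremal} on
$(X,H)$ if it is strongly $\mu_H$-semistable and $\Delta(\cE)\cdot H^{n-2}=0$.
On a curve this just means strongly semistable. Frobenius pullbacks of extremal
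sheaves are extremal. We write $r=\rk\cE$.

\subsection{Restriction to divisors}

\begin{lem}\label{lem:key}
Let $n\geq2$, let $\cE$ be reflexive and extremal, and let
$\imath:D\hookrightarrow X$ be a smooth prime divisor. Then every torsion free
quotient $\cQ\neq0$ of $\cE_D$ satisfies \eqref{eq:key}.
\end{lem}

\begin{proof}
Put $q=\rk\cQ$, $e=D\cdot H^{n-1}$ and $\cG=\ker(\cE\to\imath_*\cQ)$. By
Riemann--Roch for $\imath$,
\[
c_1(\cG)=c_1(\cE)-qD,\qquad
\ch_2(\cG)=\ch_2(\cE)-\imath_*c_1(\cQ)+\tfrac q2D^2 .
\]
Substituting in $\Delta=c_1^2-2r\ch_2$ and using $\Delta(\cE)\cdot H^{n-2}=0$,
we find
\[
\Delta(\cG)\cdot H^{n-2}
=-2rq\bigl(\mu_H(\cE_D)-\mu_H(\cQ)\bigr)-q(r-q)\,D^2\cdot H^{n-2}.
\]
On the other hand $\cE(-D)\subseteq\cG\subseteq\cE$, and these sheaves have
slopes $\mu_H(\cE)-e$, $\mu_H(\cE)-qe/r$ and $\mu_H(\cE)$. So Lemma
\ref{lem:Bog} gives
\[
\Delta(\cG)\cdot H^{n-2}\geq-q(r-q)\,e^2/H^n .
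\]
Comparing the last two formulas, we obtain
$\mu_H(\cE_D)-\mu_H(\cQ)\leq\frac{r-q}{2r}\,\delta(D)\leq\frac12\delta(D)$.
\end{proof}

\begin{cor}\label{cor:restriction}
Let $n\geq2$ and let $\cE$ be reflexive and extremal. Then $\cE_D$ is extremal
on $(D,H|_D)$ for every $m\geq1$ and every smooth $D\in|mH|$.
\end{cor}

\begin{proof}
The ample divisor $D$ is connected, $\cE_D$ is torsion free, and $\delta(D)=0$.
Lemma \ref{lem:key}, applied to each $(F^s)^*\cE$, shows that $\cE_D$ is
strongly semistable. For $n\geq3$ we also have
$\Delta(\cE_D)\cdot H^{n-3}=m\,\Delta(\cE)\cdot H^{n-2}=0$.
\end{proof}

\subsection{Curves on surfaces}

\begin{prop}\label{prop:surface}
If $\cE$ is an extremal vector bundle on a surface $X$, then $\cE_C$ is
semistable for every smooth curve $C\subset X$.
\end{prop}

\begin{proof}
We first check that $\cE^{\otimes t}$ is extremal for all $t\geq1$. Its
discriminant is $t\,r^{2t-2}\Delta(\cE)$, which has degree zero. Fix a smooth
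curve $\Gamma\in|mH|$ for some $m$, and let $\cW=(F^s)^*(\cE^{\otimes t})$ with
$s\geq0$. By Corollary \ref{cor:restriction} and Theorem \ref{thm:curves}(2),
$\cW_\Gamma$ is semistable. A saturated subsheaf destabilizing $\cW$ would
restrict to a subsheaf destabilizing $\cW_\Gamma$. So $\cW$ is
$\mu_H$-semistable, as required.

Now let $\cQ\neq0$ be a quotient bundle of $\cE_C$. Then $\cQ^{\otimes t}$ is a
quotient of $(\cE^{\otimes t})_C$, and Lemma \ref{lem:key} gives
\[
t\,\bigl(\mu(\cE_C)-\mu(\cQ)\bigr)\leq\tfrac12\delta(C)
\qquad\text{for all }t\geq1 .
\]
Hence $\mu(\cQ)\geq\mu(\cE_C)$.
\end{proof}

\subsection{Local freeness}

\begin{lem}\label{lem:hull}
If $n\geq2$ and $\cE$ is extremal, then $\cE^{\vee\vee}$ is extremal and
$\cT=\cE^{\vee\vee}/\cE$ is supported in codimension at least $3$.
\end{lem}

\begin{proof}
The sheaves $\cE$ and $\cE^{\vee\vee}$ agree in codimension one. So
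$\cE^{\vee\vee}$ is strongly semistable, and $\ch_2(\cT)$ is the class of the
effective codimension two cycle of $\cT$. By Theorem \ref{thm:Bog}(1),
\[
0\leq\Delta(\cE^{\vee\vee})\cdot H^{n-2}=-2r\ch_2(\cT)\cdot H^{n-2}.
\]
As $H$ is ample, this cycle is zero.
\end{proof}

\begin{prop}\label{prop:free}
Every reflexive extremal sheaf $\cE$ is locally free.
\end{prop}

\begin{proof}
Reflexivity suffices when $n\leq2$. Let $n\geq3$ and use induction on $n$. Given
a closed point $x\in X$, choose a smooth $D\in|mH|$ through $x$, and consider
the exact sequence on $D$
\[
0\to\cE_D\to(\cE_D)^{\vee\vee}\to\cT\to0 .
\]
By Corollary \ref{cor:restriction} and Lemma \ref{lem:hull}, the support of
$\cT$ has codimension at least $3$ in $D$, and the middle term is extremal. By
induction the middle term is locally free. It is enough to prove that $\cT=0$,
for then $\cE\otimes k(x)$ has dimension $r$ and $\cE$ is free at $x$.

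Suppose not. Let $(R,\fm)$ be the local ring of $X$ at a generic point of the
support of $\cT$. It is regular of dimension $d\geq4$. Let $u\in\fm$ be an
equation of $D$. The sequence localizes to
\[
0\to M/uM\to(R/uR)^{\oplus r}\to T\to0,
\]
with $M$ reflexive and $T\neq0$ of finite length. As $R/uR$ has depth at least
$3$, we get $H^1_\fm(M/uM)\simeq T$ and $H^2_\fm(M/uM)=0$. Also $H^1_\fm(M)=0$,
because $M$ is reflexive. Multiplication by $u$ on $M$ therefore gives an exact
sequence
\[
0\to T\to H^2_\fm(M)\xrightarrow{\ u\ }H^2_\fm(M)\to0 .
\]
For a prime $\fp\neq\fm$, the reflexive module $M_\fp$ has projective dimension
at most $d-3$ by the Auslander--Buchsbaum formula. So $\Ext^{d-2}_R(M,R)$ has
finite length, and by local duality so does $H^2_\fm(M)$. Comparing lengths in
the last sequence gives $T=0$, a contradiction.
\end{proof}

\subsection{The theorems on smooth varieties}

\begin{proof}[Proof of Theorem \ref{thm:A}]
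$(1)\Rightarrow(3)$. By Proposition \ref{prop:free}, $\cE$ is locally free. Let
$f:C\to X$ be a morphism from a smooth projective curve. Denote by $\cW$ and $h$
the pullbacks of $\cE$ and $H$ to $X\times C$. Let $A=X\times\{c\}$ be a fiber,
and consider the ample divisor $L=h+A$.

We claim that $\cW$ is extremal on $(X\times C,L)$. Since $A^2\equiv0$, we have
$\Delta(\cW)\cdot L^{n-1}=0$ and $L^n\equiv h^n+nh^{n-1}A$. A saturated subsheaf
$0\neq\cS\subseteq\cW$ restricts to a subsheaf of a trivial bundle on a general
curve $\{x\}\times C$, and to a subsheaf of $\cE$ on $A\simeq X$. Hence
\[
c_1(\cS)\cdot h^n\leq0,\qquad
c_1(\cS)\cdot h^{n-1}A\leq\rk\cS\cdot\mu_H(\cE).
\]
Thus $\mu_L(\cS)\leq n\mu_H(\cE)=\mu_L(\cW)$. The same argument applies to the
Frobenius pullbacks, which proves the claim.

The graph $Z\simeq C$ of $f$ is a smooth curve in $X\times C$. By Bertini's
theorem (Section \ref{ss:divisors}) there is a chain of smooth varieties
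\[
X\times C=Y_{n+1}\supset Y_n\supset\dots\supset Y_2\supset Z,
\]
where $Y_i$ is cut on $Y_{i+1}$ by a section of a multiple of $L$. By Corollary
\ref{cor:restriction}, $\cW$ stays extremal at each step. Proposition
\ref{prop:surface} on the surface $Y_2$ shows that $\cW_Z\simeq f^*\cE$ is
semistable.

$(3)\Rightarrow(2)$. Any universally semistable sheaf is locally free. Indeed,
given $x\in X$, let $f$ be the normalization of a curve through $x$ that meets
the locally free locus. Then $f^*\cE$ is torsion free, hence locally free of
rank $r$, and so $\dim\cE\otimes k(x)=r$. Now apply Lemma \ref{lem:universal}.

The implication $(2)\Rightarrow(1)$ and the remaining assertions follow from
Lemma \ref{lem:universal} and Proposition \ref{prop:chern}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
$(1)\Rightarrow(2)$. For $n\geq2$, Bogomolov's inequality and the Hodge index
theorem give
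\[
0\leq\Delta(\cE)\cdot H^{n-2}=c_1^2(\cE)\cdot H^{n-2}\leq0 .
\]
So $\cE$ is extremal and $c_1(\cE)\equiv0$. For $n=1$ this holds by hypothesis.
By Theorem \ref{thm:A} and Lemma \ref{lem:universal}, $\cE$ is a numerically
flat bundle.

Lemma \ref{lem:universal} and Proposition \ref{prop:chern} give
$(2)\Rightarrow(3)$. We saw that universally semistable sheaves are locally
free, so Lemma \ref{lem:universal} also gives $(3)\Rightarrow(4)$.
Hirzebruch--Riemann--Roch gives $(4)\Rightarrow(5)$.

$(5)\Rightarrow(1)$. This is clear for $n=1$, so let $n\geq2$. Since
$c_1(\cE)\equiv0$, the coefficients of $m^{n-2}$ show that
$\ch_2(\cE)\cdot H^{n-2}=0$. Thus $\cE$ is extremal. By Lemma \ref{lem:hull},
$\cE^{\vee\vee}$ satisfies (1), and therefore (5). Then $\cE^{\vee\vee}/\cE$ has
zero Hilbert polynomial, so $\cE=\cE^{\vee\vee}$.
\end{proof}

The hypothesis $c_1(\cE)\equiv0$ in (5) is present in
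\cite[Proposition 4.4]{FL22}, but it is not repeated in Theorem 4.8(4) of the
first arXiv version of that paper. It cannot be dropped.

\begin{ex}
Let $X=C\times\PP^1$ with $C$ an elliptic curve. Let $H$ have bidegree $(1,1)$,
and let $\cE$ be a line bundle of bidegree $(1,-1)$. Then
$\chi(\cE(mH))=(m+1)m=\chi(\cO_X(mH))$ for all $m$, but $\cE$ is not nef.
\end{ex}

\subsection{The theorem on proper schemes}\label{ss:proper}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(i) The first equivalence is part of Lemma \ref{lem:universal}. By \cite{dJ96},
each irreducible component of $X$ is the image of a generically finite morphism
from a smooth projective variety. So a universally semistable bundle is strongly
semistable by Lemma \ref{lem:universal}(4), and it has $\Delta\equiv0$ by
Proposition \ref{prop:chern}.

Conversely, let $\cE$ be strongly semistable with $\Delta(\cE)\equiv0$. Then each
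component of $X$ is the image of a smooth projective variety on which the
pullback of $\cE$ is extremal. By Theorem \ref{thm:A} the pullbacks of
$\End\cE$ to these varieties are nef, so $\End\cE$ is nef.

(ii) Lemma \ref{lem:universal} gives $(1)\Leftrightarrow(2)$. These conditions
imply (3) by part (i) and Proposition \ref{prop:chern}. Part (i) also gives
$(5)\Rightarrow(2)$. The Riemann--Roch theorem for singular schemes
\cite[Theorem 18.3]{Ful98} attaches to each coherent sheaf $\cF$ a rational cycle
class $\tau(\cF)$ such that
\[
\chi(\cE\otimes\cF)-r\chi(\cF)=\int_X(\ch(\cE)-r)\cap\tau(\cF).
\]
This proves $(3)\Rightarrow(4)$. For a subvariety $Z$, the class $\tau(\cO_Z)$ is
$[Z]$ plus terms of lower dimension. Assume (4) and take $\cF=\cO_Z$. Letting $Z$
run over curves gives $c_1(\cE)\equiv0$. Letting it then run over surfaces gives
$\ch_2(\cE)\equiv0$. Hence (5) holds.
\end{proof}

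\end{document}
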